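# Circular thin position of knots: realization of widths and minimal genus levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every nonempty finite multiset of odd integers, each at least max(5, 2g+1), is the circular width of infinitely many hyperbolic knots of genus g. In particular, genus one hyperbolic knots can require any number of thick levels. For decompositions with connected levels, this determines all circular widths of hyperbolic knots of each genus g ≥ 2. We also prove that every circular thin position of an a-small knot contains a minimal genus Seifert surface. Hence circular width is additive under connected sum for these knots, which include all small, alternating and positive knots.

## 1. Introduction

Let K ⊂ S³ be a knot with exterior E(K) and genus g(K). A *circular decomposition* of E(K) is a cyclically ordered family of disjoint surfaces

$$R_0,\ S_1,\ R_1,\ \dots,\ S_n,\ R_n=R_0 .$$

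Each consists of one Seifert surface and possibly some closed surfaces other than spheres. The region $W_j$ between the *thin levels* $R_{j-1}$ and $R_j$ is cut by the *thick level* $S_j$ into a lower part $A_j$ and an upper part $B_j$. Each part must be a disjoint union of compression bodies with positive boundary $S_j$. Handlebodies and products count as compression bodies.

Let c(S) be the sum of 2·genus − 1 over the components of S of positive genus. The *width* of the decomposition is the multiset $\{c(S_j)\}$. Widths are listed in non-increasing order and compared lexicographically. The least one is the *circular width* cw(K), and a decomposition attaining it is a *circular thin position*. These notions are due to Manjarrez-Gutiérrez [M1]. Fibered knots have empty width. A knot is *almost fibered* if its width has one entry.

Some authors, including [EGR], use only circle-valued Morse functions with critical points of index 1 and 2. This amounts to requiring connected levels. Indeed, a closed component of a level bounds a region disjoint from a Seifert surface, and there the function lifts to ℝ and has an interior extremum. Write $\mathrm{cw}_c(K)$ for the minimum over connected decompositions, so that $\mathrm{cw}\le \mathrm{cw}_c$. Theorems A and B and Corollary C hold in both conventions.

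### Previous results

Non-fibered prime knots with at most ten crossings are almost fibered [Go], as are non-fibered free genus one knots [MNR]. Answering a question of Boden, Eudave-Muñoz, Guzmán-Tristán and Ramírez-Losada [EGR] found hyperbolic knots that are neither fibered nor almost fibered. These have width {3,3}. The recent paper [EGMR] gives further genus one families, again of width {3,3}. To my knowledge, no hyperbolic knot was known to require more than two thick levels.

Two structural questions also go back to the start of the subject. Manjarrez-Gutiérrez [M1, §3] suggested that a minimal genus Seifert surface always appears in a circular thin position. Eudave-Muñoz and Manjarrez-Gutiérrez [EM] asked whether circular width is additive under connected sum. They proved that it is when both summands have this minimal genus property.

### New results

**Theorem A.** *Let g ≥ 1, and let w be a nonempty finite multiset of odd integers, each at least max(5, 2g+1). There are infinitely many hyperbolic knots K of genus g with* $\mathrm{cw}(K)=\mathrm{cw}_c(K)=w$.

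Every entry of $\mathrm{cw}_c(K)$ is odd and at least 2g(K)+1. So for g ≥ 2, Theorem A lists all values of $\mathrm{cw}_c$ on non-fibered hyperbolic knots of genus g.

For g = 1 the bound 5 cannot be lowered to 3. A hyperbolic knot of width {3,…,3} with n entries has n disjoint non-parallel genus one Seifert surfaces, so n ≤ 5 by Valdez-Sánchez [Va].

Following [M2], call K *a-small* if no closed incompressible surface in E(K) is disjoint from an incompressible Seifert surface. Small knots, alternating knots [Me] and positive knots [Oz] are a-small. So are connected sums of a-small knots [M2].

**Theorem B.** *Every circular thin position of an a-small knot has a minimal genus Seifert surface among its thin levels.*

Write w + r for the multiset obtained by adding r to every entry of w.

**Corollary C.** *If $K_1$ and $K_2$ are a-small, then*

$$\mathrm{cw}(K_1\# K_2)=\big(\mathrm{cw}(K_1)+2g(K_2)\big)\cup\big(\mathrm{cw}(K_2)+2g(K_1)\big).$$

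We do not settle these two questions for knots that are not a-small. Nor do we classify the genus one widths that contain the entry 3.

To prove Theorem A, we replace a thickened pair of pants in a Seifert surface by a stack of string link exteriors, called blocks. This does not change the ambient 3-sphere. Each block then forces its own thick level of prescribed genus (§§3–5). The proof of Theorem B, in §6, is independent of this construction.

## 2. Standard facts

All surfaces and 3-manifolds are orientable.

**(F1) Thinning** ([ST2], [CG], [M1, §3]). Call $S_j$ *strongly irreducible* if every compressing disk in $A_j$ meets every compressing disk in $B_j$. Call a decomposition *locally thin* if every $S_j$ is strongly irreducible and no $A_j$ or $B_j$ is a product. Its thin levels are then incompressible.

Any decomposition of a non-fibered knot exterior, even one with sphere components, becomes locally thin after finitely many of the following moves.

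- Discard a sphere component and all components in the ball it bounds.
- Delete a product $A_j$ or $B_j$, together with the thick level $S_j$.
- Weakly reduce, replacing $S_j$ by two thick levels, each a compression of $S_j$.

No move increases the width or the largest genus of a component of a level. The last two moves decrease the width. The same holds for decompositions of the region between two incompressible Seifert surfaces.

**(F2) Essential position** (see [Sc]). Suppose an incompressible surface F meets the thin levels of a locally thin decomposition in essential curves, and misses the vertical boundary of $W_j$. Then $S_j$ can be isotoped in $W_j$ so that all curves of $S_j\cap F$ are essential in F.

To recall the proof, sweep $W_j$ out by copies of $S_j$. Label a regular copy A or B if its intersection with F contains the boundary of a compressing disk on that side. Strong irreducibility forbids opposite labels on the same or adjacent regular intervals. The first interval is not labelled B, and the last is not labelled A. So some copy has no label, and its inessential intersection curves can be removed by isotopy.

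**(F3) Products** ([Wa, §3]). An incompressible surface in Q×I whose boundary misses Q×{1} is parallel into Q×{0} ∪ ∂Q×I. Incompressible annuli joining the two ends are isotopic to vertical ones.

**(F4) Gluing.** Glue irreducible manifolds with incompressible boundary along subsurfaces of their boundaries whose boundary curves are essential. The result is irreducible, has incompressible boundary, and contains each piece π₁-injectively. This is the usual innermost disk and outermost arc argument.

## 3. Blocks

Let P be a pair of pants and let h ≥ 1. Attach h one-handles to the top of P×I. The new top surface Σ has genus h and three boundary curves. Glue two such manifolds $C_-$ and $C_+$ along Σ to obtain X. The boundary of X consists of two pairs of pants $P_\pm$ and three *vertical annuli*.

Call X a *block of genus h* if attaching 2-handles along the three vertical annuli gives S²×I. A block embeds in S³ with connected boundary. It is therefore irreducible, and H₂(X) = 0.

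Distances will be measured in the arc-and-curve graph of Σ. Let $\mathcal D_\pm$ be the set of essential curves in Σ that bound disks in $C_\pm$. Put $d(X)=\operatorname{dist}(\mathcal D_-,\mathcal D_+)$.

**Lemma 3.1.** *For each h ≥ 1 there are blocks of genus h with d(X) arbitrarily large.*

The proof uses the limiting argument of Kobayashi and Hempel [He]. Compare [IS] for bridge splittings.

*Proof.* Removing three vertical arcs from the standard genus h splitting of S²×I gives a block. Let $\mathcal B$ be the group of pure mapping classes of Σ that become trivial when ∂Σ is capped off. Regluing by an element of $\mathcal B$ gives another block. The group $\mathcal B$ is normal in the mapping class group, and it contains pseudo-Anosov elements by Kra's theorem [Kr].

We first show that $\mathcal D_-$ is not dense in the space PML(Σ) of projective measured laminations. The same argument applies to $\mathcal D_+$.

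Let α be the union of the boundaries of the co-cores of the one-handles of $C_-$. Cutting Σ along α gives P with 2h disks removed; call these disks *scars*. Choose 2h disjoint curves in P, all parallel to one boundary component, with one running through each scar. Outside the scars they give 2h arcs, which join across α to form a multicurve μ ⊂ Σ.

Suppose curves of $\mathcal D_-$ converge to μ, and take geodesic representatives. Some $m\in\mathcal D_-$ then contains an arc parallel to each of the 2h arcs. Thus at every scar, m has an arc that returns to that scar and is essential in P.

A disk bounded by m meets the co-cores. An outermost subdisk gives an arc of m that returns to one scar and cuts off a disk of P. Since m and α form no bigon, this disk contains a second scar. The essential arc of m at the second scar must then lie in this disk, which is absurd.

The mapping class group acts minimally on PML(Σ); see [FLP] for this and the dynamical facts used next. So there are pseudo-Anosov elements $\psi_\pm\in\mathcal B$ whose repelling points lie outside $\overline{\mathcal D_\pm}$. The sets $\psi_\pm^r\mathcal D_\pm$ converge uniformly to the attracting points $\lambda_\pm$.

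The fixed set of $\mathcal B$ in PML(Σ) is closed, proper and invariant under the mapping class group, hence empty. Choose $\varphi\in\mathcal B$ with $\varphi\lambda_+\ne\lambda_-$. Then

$$\operatorname{dist}(\psi_-^r\mathcal D_-,\ \varphi\psi_+^r\mathcal D_+)\to\infty .$$

Otherwise, a limit of paths of bounded length in the curve graph would give a chain of laminations from $\lambda_-$ to $\varphi\lambda_+$, with consecutive intersection numbers zero. This is impossible because $\lambda_-$ is filling and uniquely ergodic. ∎

Push $\partial C_-$ slightly into $C_-$. This gives a closed Heegaard surface $\widehat\Sigma=\Sigma\cup P'$ of X, of genus h+2, where P′ is a pair of pants. Call its sides $V_-$ and $V_+$. The surface P′ is π₁-injective in both. The essential curves of Σ that bound disks in $V_\pm$ are exactly those in $\mathcal D_\pm$.

For a family x of disjoint curves in $\widehat\Sigma$, let π(x) be the set of essential arcs and non-peripheral curves that x leaves in Σ in minimal position. It has diameter at most 1. A *copy of Σ* is a subsurface of $\widehat\Sigma$ isotopic to Σ. The set π(x) is empty exactly when x misses some copy of Σ.

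The next argument is in the style of Masur and Schleimer [MS].

**Lemma 3.2.** *If an essential curve $x\subset\widehat\Sigma$ bounds a disk in $V_\pm$, then π(x) contains a vertex within distance 2 of $\mathcal D_\pm$.*

*Proof.* Drop the signs. Since P′ is π₁-injective, either $x\in\mathcal D$ or x crosses ∂Σ essentially. Assume the latter. Consider disks in V whose boundaries meet P′ in a nonempty family of essential arcs. Call the boundary arcs in Σ their *sides*. A side is *old* if it represents a vertex of π(x).

First let Δ have just one side. That side is essential, because P′ is π₁-injective. Choose a disk E with $\partial E\in\mathcal D$ that meets Δ minimally. If they meet, surger E along an outermost subdisk of Δ missing P′. One of the resulting disks contradicts minimality. So the side of Δ is within distance 1 of $\mathcal D$. This settles the case where x has one side.

Otherwise fix E with $\partial E\in\mathcal D$. Among disks with at least two sides, all but at most one of them old, choose Δ meeting E minimally. If Δ misses E, we are done. If not, surger Δ along an outermost subdisk of E. The two resulting disks can be pushed off Δ, and each meets E less than Δ does.

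Suppose the surgery arc has both ends on one side of Δ. Then one new disk has its boundary in Σ. That boundary is essential, since otherwise the other new disk has the same sides as Δ and contradicts minimality. So a curve of $\mathcal D$ misses an old side.

Suppose instead that the arc joins different sides. Each new disk has exactly one newly created side, and in at least one of them all other sides are old. By minimality, that disk has only one side. This side is within distance 1 both of $\mathcal D$ and of an old side. ∎

**Corollary 3.3.** *If d(X) > 5, then ∂X is incompressible in X, and π₁(X) does not embed in the fundamental group of a compression body.*

*Proof.* By Lemma 3.2, $\widehat\Sigma$ is strongly irreducible. So ∂X is incompressible [CG], and π₁(X) is freely indecomposable and not free. By the Kurosh theorem, such a subgroup of a compression body group is a closed surface group. But X is aspherical and H₂(X) = 0. ∎

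A *collar* is a product $\widehat\Sigma\times[0,1]\subset\operatorname{int}X$ whose slices $\widehat\Sigma_s$ are isotopic to $\widehat\Sigma$, with $V_-$ on the side s = 0. It is *adapted* to a surface S if:

- S is transverse to the end slices, and s restricts to a Morse function on S with distinct critical values;
- S misses some curve of $\mathcal D_-$ in $\widehat\Sigma_0$ and some curve of $\mathcal D_+$ in $\widehat\Sigma_1$.

Adapted collars exist. Take the end slices very close to spines of $V_\pm$ in general position with S, and use small meridians of the one-handles.

The next lemma is a variant of the subsurface argument of Johnson, Minsky and Moriah [JMM].

**Lemma 3.4.** *Put D(h,β) = 4β + 12h + 18. Let X be a block of genus h with d(X) > D(h,β), lying in a 3-manifold M in which ∂X is incompressible. Let S ⊂ M be a compact surface with b₁(S) ≤ β and ∂S ∩ int X = ∅. In any collar adapted to S, some slice contains a copy of Σ disjoint from S.*

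*Proof.* Suppose not. Then $\pi_s=\pi(S\cap\widehat\Sigma_s)$ is nonempty for every regular s. The curves just before and just after a critical value can be made disjoint in $\widehat\Sigma$. So their projections together have diameter at most 1.

The set $\pi_0$ is within distance 1 of $\mathcal D_-$, and the set $\pi_s$ at s = 1 is within distance 1 of $\mathcal D_+$. Hence there are regular values $s_-$ and $s_+$ with $\operatorname{dist}(\pi_{s_\pm},\mathcal D_\pm)=3$. At these two values, the projection has distance greater than 2 from both disk sets. Let U be the product region between the two slices.

Every curve of S ∩ ∂U that bounds a disk in S is inessential in its slice. Otherwise an innermost counterexample would bound a compressing disk for that slice in M. Since ∂X is incompressible, it would bound one in X, contrary to Lemma 3.2.

Call a curve of S in a regular interior slice of U a *level curve* if it is essential in that slice. A level curve cannot bound a disk in S. If it did, we could replace the outermost subdisks cut off by ∂U with disks in ∂U, and so contract the curve in U.

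Apply the same replacement to an annulus in S joining two level curves. If no core curve of the annulus lies in ∂U, the two curves are homotopic in U. Otherwise each is homotopic in U to a curve of S ∩ ∂U.

The surface S contains at most 2β disjoint, pairwise non-parallel essential curves. Each component of ∂U contains at most 3h+3. So the essential intersection curves in the regular slices of U represent at most N = 2β+6h+6 isotopy classes in $\widehat\Sigma$.

Their projections span a connected graph that is covered by N sets of diameter at most 1. This graph has diameter at most 2N. Thus d(X) ≤ 2N+6 = D(h,β), a contradiction. ∎

Let Y be the union of Σ and the 2h co-core disks, placed in int X. Then X is a regular neighborhood of Y, and π₁(Σ) → π₁(X) is onto. Lemma 3.4 moves Σ ⊂ Y off S by an isotopy supported in int X.

**Lemma 3.5.** *Let $X_1,\dots,X_n$ be disjoint blocks in the interior of a knot exterior. Suppose each $\partial X_i$ is incompressible, $X_i$ has genus $h_i$, and $d(X_i)>D(h_i,\beta)$. Then the blocks can be isotoped off any finite family of disjoint, properly embedded, incompressible surfaces, each with b₁ ≤ β.*

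*Proof.* Treat the surfaces one at a time. By Lemma 3.4, isotopies inside the blocks move the subsurfaces $\Sigma_i\subset Y_i$ off the next surface F. All curves of $F\cap\bigcup Y_i$ now lie in the co-core disks, so they are inessential in F.

An innermost disk in F and a subdisk of a co-core together bound a ball. This ball contains no $\Sigma_i$ and no earlier surface, because these carry nontrivial elements of the knot group. Push the subdisk across the ball, and repeat until F misses every $Y_i$. Then shrink the blocks toward the $Y_i$. ∎

## 4. Blocks force thick levels

**Proposition 4.1.** *Let K have genus g ≥ 1, and put $g^*=\max(g,2)$. Given $h_1,\dots,h_n\ge1$, put*

$$w=\{2(g^*+h_i)-1\}_{i=1}^n,\qquad \beta=2\max w .$$

*Suppose E(K) contains blocks $X_i$ as in Lemma 3.5, and the cores of their vertical annuli are unknotted in S³. Then cw(K) ≥ w.*

*Proof.* If K were fibered, Lemma 3.5 would put a block in the complement of a fiber, contrary to Corollary 3.3. So by (F1) it suffices to consider a locally thin decomposition of width at most w, and to show that its width is at least w.

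All its levels have b₁ ≤ β. By Lemma 3.5, we may assume that each block lies in the interior of some $W_j$. The proposition follows from the next two claims.

**Claim 1.** *No $W_j$ contains two blocks.*

This is a labelling argument of the kind used in [BSS]. Suppose $X_1,X_2\subset W_j$. Let $S^u$, for 0 < u < 1, be a sweepout by copies of $S_j$ from a spine of $A_j$ to a spine of $B_j$. Choose the spines so that each edge is dual to a compressing disk.

Let $\mathcal A_i$ be the set of u such that $S^u\cap\operatorname{int}X_i$ contains the boundary of a compressing disk on the lower side of $S^u$. Define $\mathcal B_i$ using the upper side. These sets are open.

We show that $\mathcal A_i\cup\mathcal B_i=(0,1)$. Given u, move $\Sigma_i$ off $S^u$ inside $X_i$, and make the disks of $Y_i$ transverse to $S^u$. Suppose all intersection curves are inessential in $S^u$. Then the boundaries of these disks are null-homotopic in the compression body H that contains $\Sigma_i$. So the injection π₁(X_i) → π₁(E(K)) factors through π₁(H), contrary to Corollary 3.3. Hence some intersection curve is essential in $S^u$, and an innermost such curve bounds a compressing disk on one side.

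The blocks are disjoint and $S_j$ is strongly irreducible, so

$$\mathcal A_1\cap\mathcal B_2=\mathcal B_1\cap\mathcal A_2=\emptyset .$$

It follows that $\mathcal A_1\cap\mathcal B_1=\emptyset$.

By Corollary 3.3, int X₁ must meet an edge of each spine. Small meridians of these edges show that $\mathcal A_1$ and $\mathcal B_1$ are both nonempty. This disconnects (0,1), a contradiction.

**Claim 2.** *If $W_j$ contains a block X of genus h, then $c(S_j)\ge 2(g^*+h)-1$.*

Take a Morse function f on $W_j$, with distinct critical values, that induces its splitting. Every regular level L has $c(L)\le c(S_j)$ and b₁(L) ≤ β. Since f is stable, this remains true after small perturbations.

Choose a collar in X whose slice $\widehat\Sigma_0$ contains two parallel curves of $\mathcal D_-$ on which f has disjoint ranges. Arrange the same for $\mathcal D_+$ in $\widehat\Sigma_1$. Small meridians of the one-handles achieve this. Every level of f misses one curve of each pair.

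Perturb f so that $f_s=f|\widehat\Sigma_s$ is a generic path of functions. A critical level of any $f_s$ then contains either one birth–death point or at most two nondegenerate critical points. Define continuous functions

$$p(s)=\sup_{\Sigma'}\ \min_{\Sigma'}f_s,\qquad q(s)=\inf_{\Sigma'}\ \max_{\Sigma'}f_s ,$$

where Σ′ ranges over copies of Σ. Any two copies intersect, so p(s) ≤ q(s).

*In fact p(s) < q(s).* Suppose both equal t, and take ε small. Each curve of $f_s^{-1}(t\pm\varepsilon)$ misses a copy of Σ, so one copy misses them all. By the definitions of p and q, that copy lies in the band $f_s^{-1}[t-\varepsilon,t+\varepsilon]$. Each component of the band has χ ≥ −2, hence b₁ ≤ 3. But $H_1(\Sigma)\to H_1(\widehat\Sigma)$ has rank 2h+2 ≥ 4, a contradiction.

*Next, max p ≥ min q.* Otherwise choose a regular value of f strictly between them. Perturb that level slightly so that the collar is adapted to it. Every copy of Σ in every slice has points on both sides of this surface, contrary to Lemma 3.4.

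If max p = min q, the two extrema occur at different values of s, because p < q. Adding to f a small function of s, cut off outside the collar, makes the inequality strict. So we may choose a regular level L = f⁻¹(t) with min q < t < max p.

One slice now contains a copy of Σ above L, and another contains a copy below L. The trace of an isotopy between them is an embedded Σ×I whose ends lie on opposite sides of L.

Surger L along disks in ∂Σ×I to remove inessential intersection curves, and then compress it maximally in Σ×I. Call the result L′. A vertical arc still meets L′ an odd number of times. By (F3), L′ ∩ (Σ×I) has a component Σ′ parallel to Σ.

Let $L_0=\Sigma'\cup Q$ be the component of L′ containing Σ′, and let $g_0$ be its genus. The curves of ∂Σ′ are nontrivial in π₁(E(K)). So Q has no disk components, and χ(Q) ≤ 0.

Suppose $L_0$ is closed. Then $\chi(Q)=3-2(g_0-h)$, so $g_0\ge h+2$. Since L′ also contains a Seifert surface,

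$$c(L')\ge(2h+3)+(2g-1)\ge 2(g^*+h)-1 .$$

Suppose $L_0$ is a Seifert surface. Then $\chi(Q)=2-2(g_0-h)$. If χ(Q) = 0, then Q consists of annuli. This makes K isotopic to a curve of ∂Σ, which is unknotted, a contradiction. So $g_0\ge h+2$.

Moreover, replacing Σ′ by a pair of pants in X gives a singular Seifert surface of genus $g_0-h$ in E(K). By Gabai's theorem that singular genus equals genus [Ga], $g_0-h\ge g$. Hence $g_0\ge g^*+h$.

In both cases $c(S_j)\ge c(L')\ge2(g^*+h)-1$. ∎

## 5. Proof of Theorem A

For a subsurface Z in the interior of a Seifert surface of a knot J, let E(J,Z) be E(J) with an open regular neighborhood of Z removed. Call it *simple* if it is irreducible, its boundary is incompressible, and every incompressible torus in it is parallel to ∂E(J).

**Lemma 5.1.** *Let J be a hyperbolic fibered knot with fiber F. Let Z ⊂ int F be a compact connected subsurface with χ(Z) < 0, none of whose boundary curves bounds a disk in F. Then E(J,Z) is simple.*

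*Proof.* Cutting along the incompressible surface Q = F ∖ int Z gives F×I. So E(J,Z) is irreducible. Its torus boundary is incompressible because J is knotted.

Suppose the other boundary component has a compressing disk, and take one meeting Q minimally. It must meet Q, because Z is π₁-injective in F. An outermost subdisk has its boundary in one end of F×I, formed by an arc in Q and an arc in Z. This boundary bounds a disk in F, so both arcs are inessential. The intersection can then be reduced, a contradiction.

Let an incompressible torus meet Q minimally. It is cut into incompressible annuli in F×I. An annulus with both boundary curves in one end is parallel to an annulus of F. The latter cannot contain Z, so the intersection could be reduced. Hence all the annuli are vertical, and the monodromy permutes the isotopy classes of the intersection curves.

The monodromy is pseudo-Anosov, so these curves are parallel to ∂F. The torus therefore cuts off a neighborhood of ∂E(J) that meets F in an annulus, and so misses Z. ∎

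**Proposition 5.2.** *For each g ≥ 1 there are a knot J, a circle-valued Morse function on E(J), a regular level F of genus $g^*$, and a pair of pants P ⊂ int F with the following properties.*

1. *If g ≥ 2, the function has no critical points. If g = 1, it has exactly two: one of index 1 just below F, and one of index 2 just above F.*
2. *P lies on a 2-sphere in S³. This sphere is allowed to meet J.*
3. *E(J,P) is simple.*

*Proof.* We will find a one-holed torus T ⊂ F that is a plumbing of a Hopf band and an unknotted, untwisted annulus with core z. Let P be T minus an open neighborhood of z. The curve z bounds a disk in S³ with interior disjoint from T, on the side away from the Hopf band. Compressing T along it gives a disk containing P. This will prove (2).

*The case g ≥ 2.* Let F be a linear plumbing of 2g Hopf bands with cores $x_1,\dots,x_{2g}$, where the first and third bands have opposite signs. Then J = ∂F is a fibered two-bridge knot. Its symmetrized Seifert form is indefinite, so it is not a (2,q) torus knot. Hence it is hyperbolic [Me].

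Let z be the band sum in F of $x_1$ and $x_3$ along an arc of $x_2$. A push-off of the first plumbing sphere separates $x_1$ from $x_3$ and meets this arc once. So z is a connected sum of two unknots, and its surface framing is 1 − 1 = 0.

The third plumbing sphere exhibits a neighborhood T of $z\cup x_4$ as a plumbing of the required kind. Lemma 5.1 gives (3).

*The case g = 1.* Let J be the figure-eight knot. Its fiber $F_0$ is a plumbing of two Hopf bands with cores x and y. Let $T_0\subset F_0$ be a neighborhood of x ∪ y.

Create a cancelling pair of critical points, of indices 1 and 2, in a small ball centered on x ∖ y. The level F between them is $F_0$ with a standard handle added in this ball. Reroute x over the handle along a (1,±1) curve to obtain z ⊂ F. Choose the sign so that z has surface framing zero.

Let T ⊂ F be a neighborhood of z ∪ y. The rerouted arc is unknotted in the ball. So T is isotopic in E(J) to $T_0$ with one full twist added to the band along x. It is therefore a plumbing of the required kind. Also M = E(J,T) is homeomorphic to $E(J,T_0)$, so M is simple by Lemma 5.1.

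Let $z^\pm$ be the two push-offs of z in the genus two boundary of M. They are essential and not parallel there. The manifold E(J,P) is obtained from M by identifying annular neighborhoods of $z^+$ and $z^-$. By (F4), it is irreducible and has incompressible boundary.

It remains to show that every incompressible annulus A ⊂ M with boundary in these neighborhoods is boundary-parallel. Such an annulus is then parallel into one of the neighborhoods. So every incompressible torus in E(J,P) can be isotoped into M, and (3) follows.

Identify M with $E(J,T_0)$. Then $F_0\cap M$ is an annulus R joining $k=\partial T_0$ to ∂E(J). The curves $z^\pm$ are obtained from the push-offs $x^\pm$ by one Dehn twist about a meridian of the band along x. This meridian meets $x^\pm$ once and k twice, while $x^\pm$ misses k. So $z^\pm$ has geometric intersection number 2 with k.

Put ∂A in minimal position with k, and remove trivial circles from A ∩ R. The intersection contains arcs, and all their endpoints lie on k. An outermost one cuts a disk off R. If that arc were inessential in A, incompressibility of ∂M would give a bigon between ∂A and k. So A is boundary-compressible. Since M is irreducible with incompressible boundary, A is boundary-parallel. ∎

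*Proof of Theorem A.* Write $w=\{2(g^*+h_i)-1\}_{i=1}^n$ with $h_i\ge1$, and put β = 2 max w. By Lemma 3.1, choose blocks $X_i$ of genus $h_i$ with $d(X_i)>D(h_i,\beta)$. Stack them along their pairs of pants to form X. Take J, F and P from Proposition 5.2, and replace a neighborhood P×I of P by X, matching top, bottom and vertical annuli.

*The ambient manifold is S³.* By property (2), P×I together with three 2-handles forms a copy of S²×I in S³. We have replaced this by a stack of n copies of S²×I. So J becomes a knot K ⊂ S³ with E(K) = E(J,P) ∪ X. The cores of the vertical annuli bound disks in the 2-handles, so they are unknotted.

By Corollary 3.3 and (F4), each $\partial X_i$ is incompressible in E(K). In particular, K is knotted.

*The genus is g.* For g = 1, a genus one level of the original function misses P×I and survives. For g ≥ 2, excision gives $H_*(X_i,P_\pm)=0$. So the complement of the copy of F below the stack is a homology product. Its Seifert matrix is unimodular, so the Alexander polynomial has degree 2g, and g(K) = g.

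*The width is w.* Attach the handles of the blocks in order. The i-th block contributes the thick level $(F\setminus P)\cup\Sigma_i$, of genus $g^*+h_i$. When g = 1, group the extra 1-handle with those of $X_1$, and the extra 2-handle with those of $X_n$.

This is a connected decomposition of width w. Shrink the blocks slightly to make them disjoint. Proposition 4.1 gives

$$w\le \mathrm{cw}(K)\le\mathrm{cw}_c(K)\le w .$$

*K is hyperbolic.* By Lemma 3.5, an incompressible torus can be moved off the shrunken blocks. Their complement is E(J,P) with n−1 copies of P×I attached along ∂P×I. By (F3), the torus can be moved off these products too. It then lies in E(J,P), so it is peripheral. Also K is not a torus knot, since it is not fibered. By Thurston's theorem, K is hyperbolic.

*There are infinitely many such knots.* Every block contains a properly embedded non-separating surface, because its first homology is infinite. Such a surface meets every copy of Σ, since Σ carries the fundamental group. By Lemma 3.4, the least first Betti number of such a surface tends to infinity with the distance of the block. So we may choose $X_1$ from infinitely many homeomorphism types.

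A hyperbolic knot exterior contains only finitely many closed incompressible genus two surfaces up to isotopy [JO]. Each knot therefore arises from only finitely many types of $X_1$. ∎

## 6. Proofs of Theorem B and Corollary C

Let K be a-small. We may assume K is not fibered, since a fiber has minimal genus.

The thin levels of a locally thin decomposition are incompressible, so they have no closed components. Every locally thin decomposition is therefore connected. By (F1), $\mathrm{cw}(K)=\mathrm{cw}_c(K)$, and a thin position in either convention is connected and locally thin.

Fix a thin position, and let m be the least genus of its thin levels. Suppose that m > g(K). We will construct a thinner decomposition.

### Step 1. An exchange inequality

We use cut and paste in the infinite cyclic cover $\widetilde E$, following Scharlemann–Thompson [ST1] and Kakimizu [Ka]. Lift the levels to $R_j$ and $S_j$, for j ∈ ℤ.

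Call a compact, connected, properly embedded surface in $\widetilde E$ *horizontal* if its boundary is one lifted longitude. Such a surface has positive genus. It separates the two ends of $\widetilde E$, because $H_2(\widetilde E)=0$.

Let L consist of one horizontal surface $L_0$ and some closed surfaces, and suppose L is the frontier of a region $L^-$ containing the lower end. Put

$$\gamma(L)=g(L_0)+\sum_C\big(g(C)-1\big)=\frac{1-\chi(L)}2+\#\{\text{sphere components of }L\},$$

where C runs over the closed components other than spheres. Every component of L has genus at most γ(L).

Let F be an incompressible horizontal surface transverse to L, with ∂F ∩ ∂L = ∅. Write L∧F for the frontier of $L^-\cap F^-$, and L∨F for the frontier of $L^-\cup F^-$.

Suppose at most one curve of L ∩ F is inessential in F. Put ε(L) = 1 if some curve of L ∩ F bounds a disk in L, and ε(L) = 0 otherwise. Then

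$$\gamma(L\wedge F)+\gamma(L\vee F)\le\gamma(L)+g(F)+\varepsilon(L).\tag{1}$$

Indeed, χ(L∧F) + χ(L∨F) = χ(L) + χ(F), so we need only count new spheres. Every intersection curve on such a sphere is null-homotopic, hence inessential in F. The sphere must therefore be the union of a disk in L and the unique disk that L cuts from F. So there are at most ε(L) new spheres.

### Step 2. A shortest interval

Choose a shortest interval between lifted thin levels that contains a horizontal surface F of genus less than m. One exists, since a minimal genus Seifert surface lifts. Reindex so that this interval N runs from $R_0$ to $R_k$. After compressing, we may assume F is incompressible. Put

$$G=\max_{1\le j\le k}g(S_j).$$

No $R_j$ with 0 < j < k has genus m. Otherwise, make $R_j\cap F$ essential. By (1), one of $R_j\wedge F$ and $R_j\vee F$ has a horizontal component of genus less than m. That component lies in a shorter interval, a contradiction.

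Thus N is at most one period long, and it embeds in E(K) cut along $R_0$.

We also have:

$$\text{Every horizontal surface between }R_0\text{ and }S_k\text{ has genus at least }m.\tag{2}$$

To see this, surger such a surface off the co-cores of the 1-handles of $A_k$, and keep the horizontal component. Its genus has not increased. If k > 1, it can be pushed between $R_0$ and $R_{k-1}$, and the minimality of N applies. If k = 1, it lies in a collar of $R_0$ and projects onto $R_0$ with degree one. Its genus is then at least $g(R_0)\ge m$.

Our aim is to sweep out the part $N^+$ of N above F by surfaces whose components all have genus less than G.

### Step 3. A sweepout adapted to F

Slide ∂F onto a boundary-parallel curve in $R_0$. This does not affect (1) or (2). Isotope F to meet $R_1,\dots,R_{k-1}$ minimally. All the intersection curves are then essential.

By (F2), position each $S_j$ so that all curves of $S_j\cap F$ are essential in F. Subject to this, minimize lexicographically the pair

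$$\big(-\chi(F\cap A_j),\ |F\cap S_j|\big).\tag{3}$$

Every component of $F\cap A_j$ or $F\cap B_j$ meets $S_j$. Otherwise it could be moved off the 1-handles, and by (F3) it would be parallel into a thin level. That would either reduce the intersection with the thin levels or give $g(F)=g(R_0)$.

Starting from $L=S_j$, we move a surface L down through $A_j$. Let A′ be the part of $A_j$ still below L, and put Q = F ∩ A′. Between moves, all curves of L ∩ F are essential in F, and every component of Q meets L. Use the first of the following moves that applies, and delete ball components of A′ as they appear.

- **Move (a).** If L has a compressing disk in A′ that misses F, compress L along it.
- **Move (b).** If Q has a boundary compression toward L, push L across it. If the affected component was an annulus, it becomes a disk Δ. In that case, compress L along a parallel copy of Δ if ∂Δ is essential in L. Then, whether or not we compressed, push L across Δ.

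Boundary compression of a component other than an annulus creates no disk, so the intersection curves stay essential in F. Move (a) lowers c(L) without changing Q. Move (b) lowers (−χ(Q), |L ∩ F|). So the process stops.

When it stops, A′ is a product. Otherwise a compressing disk in A′ meeting Q minimally would either miss Q or provide a boundary compression toward L.

Moreover, Q then has no essential arc with both ends on L. The double of such an arc along L would be essential in the double of Q, but null-homotopic in the doubled product. The loop theorem and an outermost arc would again allow move (b). So Q consists of spanning annuli. By (F3), we can finish with a product isotopy of L to $R_{j-1}$.

At every regular stage, including those inside a move, at most one curve of L ∩ F is inessential in F. We claim that also

$$\gamma(L)+\varepsilon(L)\le g(S_j).\tag{4}$$

From the first compression onward we have $\gamma(L)\le g(S_j)-1$, so (4) holds. Before that compression, we need ε(L) = 0. This is clear if the first move is (a).

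If the first move is (b), it must act on an annulus and produce a disk Δ with ∂Δ essential in L. Otherwise the whole move would be an isotopy of $S_j$ lowering (3). So ε(L) = 0 until L is compressed, and (4) is proved.

Run the same procedure upward from $S_j$ through $B_j$, where we will not need (4). Together these sweeps define a Morse function f on N. On each $B_j$, the critical points of f have index 2 or 3, and those of f|F are saddles or maxima.

### Step 4. A thinner decomposition

As L runs through the levels of f, the surfaces L∨F sweep out $N^+$ from F to $R_k$. By Morse theory for manifolds with boundary, the region below L∨F changes only in the following ways:

- it gains an i-handle at each index i critical point of f in $N^+$;
- it gains an (i+1)-handle at each index i critical point of f|F where the gradient of f points out of $N^+$.

For a regular level L in $A_j$, statement (2) gives γ(L∧F) ≥ m. Hence (1) and (4) give

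$$\gamma(L\vee F)\le g(S_j)+g(F)-m\le G-1 .$$

While L crosses $B_j$, only 2-handles and 3-handles are attached. These cannot increase the largest genus of a component of L∨F. So all components of all regular levels of this sweepout of $N^+$ have genus at most G−1.

The choice of N and F in Step 2 is symmetric under reversing up and down. Repeating the argument upside down gives such a sweepout of the part of N below F. Concatenate the two sweepouts, and apply (F1) in N.

The result is a locally thin decomposition of N whose level components have genus at most G−1. Its thin levels are incompressible in N, hence in E(K). Since K is a-small, they have no closed components, so this decomposition is connected.

Substitute it for the original decomposition of N. We have removed a thick level of genus G, and we have introduced only thick levels of smaller genus. The width has decreased. This contradiction proves Theorem B. ∎

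*Proof of Corollary C.* Theorem 1.1 of [EM] gives the stated formula whenever each summand is fibered or has a circular thin position with a minimal genus thin level. Theorem B supplies this hypothesis. The sum $K_1\#K_2$ is a-small [M2], so the two conventions agree for all three knots. ∎
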